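# Picard iteration for G-BSDEs: a short proof of well-posedness without non-degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Ji and Li proved existence and uniqueness for BSDEs driven by a class of degenerate G-Brownian motions. Their proof uses Krylov's regularity theorem, an enlarged space and a uniform one-sided bound on second derivatives. We give a short proof that uses none of these. We obtain the G-martingale decomposition by mollification and then show that the ordinary Picard iteration converges. The argument works for every G, in every dimension, and for the full range of exponents.

## 1. Introduction

### 1.1 Setting

Let $B$ be the canonical process on $\Omega_T=C_0([0,T];\mathbb R^d)$, with natural filtration $(\mathcal F_t)$. Let
$$G(A)=\tfrac12\sup_{\gamma\in\Sigma}\operatorname{tr}(A\gamma),$$
where $\Sigma$ is a nonempty compact convex set of positive semidefinite matrices. Write $\hat{\mathbb E}$ and $\hat{\mathbb E}_t$ for Peng's G-expectation and conditional G-expectation [15], and $\mathcal P$ for the representing set of probability measures. For any measurable $X$, put $\|X\|_p=\sup_{P\in\mathcal P}(E^P|X|^p)^{1/p}$.

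Quasi-surely (q.s.), $d\langle B\rangle_t=a_t\,dt$ for a progressive process $a$ with values in $\Sigma$. We write $|z|_a=(z^\top a_tz)^{1/2}$.

The spaces are the usual ones.

- $Lip(\Omega_t)$ consists of the bounded Lipschitz functions of finitely many $B_s$, $s\le t$. Its completion under $\|\cdot\|_p$ is $L^p_G(\Omega_t)$.
- $S^0$ consists of the processes $\psi(t,B_{t_1\wedge t},\dots,B_{t_N\wedge t})$ with $\psi$ bounded and Lipschitz. Its completion under $\|\sup_t|X_t|\|_p$ is $\mathbb S^p=S^p_G(0,T)$.
- $M^0$ consists of the step processes $\sum_k\theta_k1_{[t_k,t_{k+1})}$ with $\theta_k\in Lip(\Omega_{t_k})$. Its completion under $\|(\int_0^T|\eta|^rdt)^{1/r}\|_p$ is $M_G^{r,p}$. Replacing $dt$ by $d\langle B^i\rangle_t$ gives $H^{r,p}_G(\langle B^i\rangle)$.
- $\mathbb H^p$ is the completion of $(M^0)^d$ under $\|(\int_0^T|Z|_a^2dt)^{1/2}\|_p$.

Processes at distance zero are identified. We also put $\|\phi\|_{1,p}=\|\int_0^T|\phi_t|dt\|_p$.

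An **$L^p$-solution** of
$$Y_t=\xi+\int_t^TF_s(Y_s,Z_s)\,ds-\int_t^TZ_s\cdot dB_s-(K_T-K_t),\qquad 0\le t\le T,\tag{1}$$
is a triple satisfying (1) such that $Y\in\mathbb S^p$, $Z\in\mathbb H^p$, and $K$ is a non-increasing G-martingale with $K_0=0$ and $K_T\in L^p_G(\Omega_T)$.

### 1.2 Statements

The main theorem of Hu, Ji and Li [5, Theorems 3.11 and 3.13 of the arXiv version] is as follows. Fix $0\le m<d$. Write $z^\circ=(z^1,\dots,z^m)$, and let $A^\circ$ be the upper left $m\times m$ block of $A$.

**Theorem A (Hu–Ji–Li).** *Let*
$$G(A)=G^\circ(A^\circ)+\tfrac12\sum_{l>m}\bar\sigma_l^2A_{ll}^+,$$
*with $G^\circ$ non-degenerate and $\bar\sigma_l>0$. Let $\bar p>1$ and $\xi\in L^{\bar p}_G(\Omega_T)$. For $i,j\le m<l$, let $f(t,y,z^\circ)$, $g_{ij}(t,y,z^\circ)$ and $g_l(t,y,z^\circ,z^l)$ be random coefficients that are Lipschitz in $(y,z)$, uniformly in $(t,\omega)$. Suppose that for each fixed $(y,z)$,*
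$$f,\ g_{ij}\in M_G^{1,\bar p},\qquad g_l\in H_G^{1,\bar p}(\langle B^l\rangle).$$
*Then, for every $p\in(1,\bar p)$, the equation*
$$\begin{aligned}Y_t={}&\xi+\int_t^Tf(s,Y_s,Z^\circ_s)\,ds+\sum_{i,j\le m}\int_t^Tg_{ij}(s,Y_s,Z_s^\circ)\,d\langle B^i,B^j\rangle_s\\&+\sum_{l>m}\int_t^Tg_l(s,Y_s,Z_s^\circ,Z^l_s)\,d\langle B^l\rangle_s-\int_t^TZ_s\cdot dB_s-(K_T-K_t)\end{aligned}$$
*has a unique solution with $Y\in\mathbb S^p$, $Z^i\in H_G^{2,p}(\langle B^i\rangle)$ for all $i$, and $K$ as above.*

We prove the following stronger statement. Theorem A is deduced from it in Section 6.

**Theorem B.** *Let $\Sigma$ be arbitrary, $\bar p>1$ and $\xi\in L_G^{\bar p}(\Omega_T)$. Let $F$ be progressively measurable and satisfy:*

- **(F1)** *$\|F(0,0)\|_{1,\bar p}<\infty$, and $\int_0^\cdot F_s(y,z)\,ds\in\mathbb S^{\bar p}$ for each $(y,z)$;*
- **(F2)** *$|F_t(y,z)-F_t(y',z')|\le L(|y-y'|+|z-z'|_a)$.*

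*Then (1) has a unique $L^p$-solution for every $p\in(1,\bar p)$. The Picard iterates started from $(0,0)$ converge to it in $\mathbb S^p\times\mathbb H^p\times\mathbb S^p$, with error $O(\varepsilon^n)$ for every $\varepsilon>0$.*

### 1.3 Previous work

For non-degenerate $G$, the G-martingale decomposition is due to Soner, Touzi and Zhang [17] and Song [19]. Well-posedness of G-BSDEs in that case is due to Hu, Ji, Peng and Song [6]. They combine Krylov's $C^{2,\alpha}$ estimate with a Galerkin-type approximation.

The only proof of Theorem A known to me is that of [5], which extends this method. It adds a small independent Brownian motion on an enlarged space and applies Krylov's estimate to the perturbed PDE. It then derives a probabilistic formula for the gradient and a uniform lower bound for the second derivative, in order to return to the original space. General data are reached through several further approximations. That proof is written out for $d=1$.

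The related theory of second-order BSDEs [18, 16] reaches the degenerate case by measurable selection. Its solutions lie in larger spaces, so it does not give $Y\in\mathbb S^p$ or $Z\in\mathbb H^p$.

The classical Picard method of Pardoux and Peng [14] has been regarded as difficult to apply because of $K$; see the introduction of [8]. Contraction arguments have been used for generators independent of $z$ [15], and in the $Y$ variable alone on top of [6], by Liu [13]. Fan [3] gives a fixed-point argument under a strong additional hypothesis.

### 1.4 What is new

The main contribution is the proof, which has two steps.

1. **Smooth supersolutions suffice for the martingale decomposition** (Section 3). They are obtained by convolution, so degeneracy plays no role.
2. **The Picard map contracts once the error is discounted by the expected decrease of $K$** (Section 4). The usual estimate controls $Z-Z'$ only by the square root of the size of $Y-Y'$. We use a linear estimate instead, which allows a large error under measures where $K$ decreases a lot. Since $K$ is a G-martingale, this allowance costs nothing in the estimate for $Y$.

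The second step gives existence and uniqueness together, directly for the given data and on the whole of $[0,T]$. No PDE regularity theorem and no earlier result on G-BSDEs or G-martingale representation is used.

To my knowledge, the extension to arbitrary $\Sigma$ is also new, as is the convergence of the Picard iteration in $(Y,Z)$ under these hypotheses, even for non-degenerate $G$. The application to PDEs in [5, Section 4] is not revisited.

Several ingredients are borrowed. Mollifying supersolutions of a Bellman equation is a classical device, used for example by Krylov [11, 12]. Lemma 2 and the closure argument based on it follow [17, 19, 6]. The partition of unity in Lemma 5 is standard [6, 13]. The weight in Section 4 is a martingale analogue of the weights of Coifman and Rochberg [1].

## 2. Standard tools

We use classical stochastic calculus under each $P\in\mathcal P$, including the Burkholder–Davis–Gundy (BDG) inequalities [9, 10]. We write $E^P_t=E^P[\,\cdot\mid\mathcal F_t]$. From the foundations of G-expectation [2, 7, 15] we take the following facts.

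**(G1)** $\hat{\mathbb E}=\sup_{P\in\mathcal P}E^P$ on $L_G^1(\Omega_T)$. Under each $P\in\mathcal P$, $B$ is a continuous martingale with $d\langle B\rangle_t=a_tdt$ and $a_t\in\Sigma$, and G-Itô integrals agree with the classical ones. For each $\gamma\in\Sigma$, $\mathcal P$ contains the law of Brownian motion with covariance matrix $\gamma$.

**(G2)** The maps $\hat{\mathbb E}_t:L_G^1(\Omega_T)\to L_G^1(\Omega_t)$ are monotone, sublinear and continuous. They satisfy the tower property and Jensen's inequality. Also
$$\hat{\mathbb E}_t[\theta X+\eta]=\theta\,\hat{\mathbb E}_t[X]+\eta\qquad\text{for }0\le\theta\in Lip(\Omega_t),\ \eta\in L_G^1(\Omega_t).$$
If $X\in L_G^q(\Omega_t)$ and $0<r\le q$, then $|X|^r\in L_G^{q/r}(\Omega_t)$.

**(G3)** The operators $Q_\tau\psi(x)=\hat{\mathbb E}[\psi(x+\sqrt{\tau/T}\,B_T)]$, $\tau\ge0$, form a semigroup on bounded Lipschitz functions. By the definition of $\hat{\mathbb E}_t$, for each $\zeta\in Lip(\Omega_T)$ there are times $0=t_0<\dots<t_N=T$ and bounded Lipschitz functions $\varphi_k$ such that
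$$\hat{\mathbb E}_t[\zeta]=u_k(\chi_k,t_k-t,B_t)\qquad\text{for }t\in[t_{k-1},t_k].$$
Here $\chi_k=(B_{t_0},\dots,B_{t_{k-1}})$ and $u_k(v,\tau,\cdot)=Q_\tau[\varphi_k(v,\cdot)]$.

Three facts about the spaces follow directly from their definitions.

**(S1)** A process $X\in\mathbb S^p$ is q.s. continuous, and $X_t\in L^p_G(\Omega_t)$. Discretising time in $S^0$ shows that $\mathbb S^p\subset M_G^{2,p}$.

**(S2)** For $\eta\in M^0$, the elementary integral $X\mapsto\int_0^\cdot\eta\,dX$ maps $S^0$ into itself and is bounded for the $\mathbb S^p$ norm. It therefore preserves $\mathbb S^p$. By truncation, $B^i$ and $B^iB^j$ lie in $\mathbb S^p$. By BDG, $Z\mapsto\int_0^\cdot Z\cdot dB$ is thus continuous from $\mathbb H^p$ to $\mathbb S^p$. Integration by parts then gives $\langle B^i,B^j\rangle\in\mathbb S^p$ for all $p$.

**(S3)** For $(Y,Z)\in\mathbb S^p\times\mathbb H^p$,
$$R(Y,Z):=\Big(\int_0^T(|Y_s|^2+|Z_s|_a^2)\,ds\Big)^{1/2}\in L_G^p(\Omega_T).$$
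This holds for step processes by (S2) and (G2), and it passes to limits by the triangle inequality.

**Lemma 1.** *Let $X\in L^1_G(\Omega_T)$ and $\eta\in L_G^1(\Omega_t)$. Then $\hat{\mathbb E}_t[X]\le\eta$ q.s. if and only if $E_t^P[X]\le\eta$ $P$-a.s. for every $P\in\mathcal P$.*

*Proof.* We may take $\eta=0$. For $0\le\theta\in Lip(\Omega_t)$, (G1) and (G2) give
$$\sup_PE^P\big[\theta\,\hat{\mathbb E}_t[X]\big]=\hat{\mathbb E}[\theta X]=\sup_PE^P\big[\theta\,E^P_t[X]\big].$$
An integrable $\mathcal F_t$-measurable variable $U$ is $\le0$ $P$-a.s. exactly when $E^P[\theta U]\le0$ for all such $\theta$. The claim follows. ∎

Lemma 1 has two consequences. First, adding $\int_t^uZ\cdot dB$ to $X$ does not change $\hat{\mathbb E}_t[X]$.

Second, a G-martingale is a supermartingale under every $P\in\mathcal P$. If $N\ge0$ is a continuous G-martingale, the maximal inequality therefore gives
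$$P\big(\sup_{s\ge t}N_s>\lambda\mid\mathcal F_t\big)\le1\wedge (N_t/\lambda).$$
Integrating against $\beta\lambda^{\beta-1}d\lambda$, we obtain
$$E_t^P\Big[\sup_{s\ge t}N_s^\beta\Big]\le\frac{N_t^\beta}{1-\beta},\qquad0<\beta<1.\tag{2}$$

**Lemma 2.** *Let $p>1$, $X\in\mathbb S^p$, $Z\in\mathbb H^p$ and $\|\phi\|_{1,p}<\infty$. Suppose that*
$$K=X-X_0+\int_0^\cdot\phi\,ds-\int_0^\cdot Z\cdot dB$$
*is non-increasing. If $(X',Z',\phi')$ is another such triple, then*
$$\|Z-Z'\|_{\mathbb H^p}^2\le C_p\|X-X'\|_{\mathbb S^p}\big(\|X\|_{\mathbb S^p}+\|X'\|_{\mathbb S^p}+\|\phi\|_{1,p}+\|\phi'\|_{1,p}\big).$$

*Proof.* We omit the subscripts of the norms and write $\Lambda$ for the sum in parentheses. Put $U=X-X'$ and $U^*=\sup_t|U_t|$. The finite-variation part of $U$ has total variation at most
$$V=\int_0^T(|\phi|+|\phi'|)\,ds+|K_T|+|K'_T|.$$
The definitions of $K,K'$ and BDG give $\|V\|_p\le C(\Lambda+\|Z\|+\|Z'\|)$. By Itô's formula,
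$$\int_0^T|Z-Z'|_a^2\,ds\le (U^*)^2+2U^*V+2\Big|\int_0^TU\,(Z-Z')\cdot dB\Big|.$$
Raise this to the power $p/2$, and apply BDG and Cauchy–Schwarz under each $P$. This yields
$$\|Z-Z'\|^2\le C\|U\|\big(\|U\|+\|V\|_p+\|Z-Z'\|\big)\le C\|U\|\big(\Lambda+\|Z\|+\|Z'\|\big).$$
Taking the second triple to be zero and using Young's inequality gives $\|Z\|\le C(\|X\|+\|\phi\|)$. The same bound holds for the primed triple. Substituting both into the last display proves the lemma. ∎

## 3. The G-martingale decomposition for arbitrary G

**Proposition 3.** *Let $1<p<q$ and $\zeta\in L_G^q(\Omega_T)$. Then $M_t=\hat{\mathbb E}_t[\zeta]$ has a version in $\mathbb S^p$, and*
$$M=M_0+\int_0^\cdot Z\cdot dB+K,$$
*where $Z\in\mathbb H^p$ and $K\in\mathbb S^p$ is a non-increasing G-martingale with $K_0=0$. The pair $(Z,K)$ is unique, and hence does not depend on $p$.*

*Proof.* Let $\mathcal C$ be the set of $X\in\mathbb S^p$ such that $X-\int_0^\cdot Z\cdot dB$ is non-increasing for some $Z\in\mathbb H^p$. It contains the constants and is stable under addition.

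The set $\mathcal C$ is closed in $\mathbb S^p$. Indeed, suppose that $X^n\in\mathcal C$ converge. By Lemma 2 with $\phi=\phi'=0$, the corresponding $Z^n$ are Cauchy in $\mathbb H^p$. Monotonicity then passes to the limit.

It suffices to show that $M\in\mathcal C$. The process $K=M-M_0-\int_0^\cdot Z\cdot dB$ is then a G-martingale by the first consequence of Lemma 1, and uniqueness follows from Lemma 2.

*Step 1: $\zeta\in Lip(\Omega_T)$.* Fix $k$ in (G3), and write $u=u_k$ and $\chi=\chi_k$. By the formula for $Q_\tau$, the function $u$ is bounded, Lipschitz in $(v,x)$ and $\frac12$-Hölder in $\tau\ge0$.

Let $\mathcal N_\gamma$ be the centred Gaussian law with covariance $\gamma\in\Sigma$. The semigroup property and the last sentence of (G1) give
$$u(v,\tau+s,x)\ge\int u(v,\tau,x+\sqrt s\,y)\,\mathcal N_\gamma(dy),\qquad s>0.\tag{3}$$

Let $u^\varepsilon$ be the average of the translates $u(v+v',\tau+\tau',x+x')$ against a smooth probability density supported in $\{|v'|+|x'|<\varepsilon,\ 0<\tau'<\varepsilon\}$. Then $u^\varepsilon$ is smooth with bounded derivatives on $\{\tau\ge0\}$, and $u^\varepsilon\to u$ uniformly.

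Inequality (3) is linear in $u$ and is preserved by these translations, so $u^\varepsilon$ satisfies it too. Subtract $u^\varepsilon(v,\tau,x)$ from both sides, divide by $s$ and let $s\downarrow0$. We get
$$\partial_\tau u^\varepsilon\ge\tfrac12\operatorname{tr}(\gamma D_x^2u^\varepsilon)\qquad\text{for all }\gamma\in\Sigma.\tag{4}$$

With $\bar t=(t\vee t_{k-1})\wedge t_k$, put
$$\begin{aligned}X_t^\varepsilon&=u^\varepsilon(\chi,t_k-\bar t,B_{\bar t})-u^\varepsilon(\chi,t_k-t_{k-1},B_{t_{k-1}}),\\ Z^\varepsilon_t&=1_{[t_{k-1},t_k)}(t)\,D_xu^\varepsilon(\chi,t_k-t,B_t).\end{aligned}$$
The process $X^\varepsilon$ vanishes up to time $t_{k-1}$ and lies in $S^0$. By (S1), $Z^\varepsilon\in\mathbb H^p$. Itô's formula gives
$$X^\varepsilon_t-\int_0^tZ^\varepsilon\cdot dB=\int_{t_{k-1}}^{\bar t}\Big(\tfrac12\operatorname{tr}(a_sD_x^2u^\varepsilon)-\partial_\tau u^\varepsilon\Big)(\chi,t_k-s,B_s)\,ds.$$
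This is non-increasing by (4), since $a_s\in\Sigma$. Hence $X^\varepsilon\in\mathcal C$, and so its uniform limit $M_{\bar t}-M_{t_{k-1}}$ is in $\mathcal C$. Summing over $k$ gives $M\in\mathcal C$.

*Step 2: general $\zeta$.* For $\zeta',\zeta''\in Lip(\Omega_T)$, the G-martingale $N_t=\hat{\mathbb E}_t[|\zeta'-\zeta''|^q]$ is continuous by (G3). It dominates $|\hat{\mathbb E}_t[\zeta']-\hat{\mathbb E}_t[\zeta'']|^q$. By (2) with $t=0$ and $\beta=p/q$,
$$\big\|\hat{\mathbb E}_\cdot[\zeta']-\hat{\mathbb E}_\cdot[\zeta'']\big\|_{\mathbb S^p}^p\le\frac q{q-p}\,\|\zeta'-\zeta''\|_q^p.$$
Choose $\zeta^n\in Lip(\Omega_T)$ converging to $\zeta$ in $L_G^q$. The processes $\hat{\mathbb E}_\cdot[\zeta^n]\in\mathcal C$ then converge in $\mathbb S^p$ to a version of $M$. Since $\mathcal C$ is closed, $M\in\mathcal C$. ∎

## 4. The contraction

From now on, $\xi$ and $F$ are as in Theorem B. Fix $r>1$ and $\rho\in(0,1)$, and put $\kappa=r/(r-1)$.

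Let $c_0$ be a universal constant in the BDG inequality $E\langle N\rangle_T^{1/2}\le c_0E\sup_t|N_t|$, for continuous local martingales starting at zero. Put $c=1+2c_0$, and choose $h\in(0,1]$ such that
$$2Lc\sqrt h\,(2\kappa+5)\le\rho.\tag{5}$$

A **weight** is a process
$$w_t=2^{(T-t)/h}\big(\hat{\mathbb E}_t[\zeta^r]\big)^{1/r},\qquad\text{where }0\le\zeta\in L^q_G(\Omega_T)\text{ for some }q>r.$$
Positive multiples of weights are weights, and $w_t\in L_G^1(\Omega_t)$ by (G2). Proposition 3, applied to $\zeta^r\in L_G^{q/r}(\Omega_T)$, shows that $w$ is continuous and that $\|\sup_tw_t\|_p<\infty$ for $r<p<q$.

Jensen's inequality and Lemma 1 give the first bound below. Inequality (2) with $\beta=1/r$ gives the second, for integers $k\ge0$ with $t+kh\le T$:
$$E^P_t[\zeta]\le w_t,\qquad E_t^P\Big[\sup_{s\ge t+kh}w_s\Big]\le\kappa\,2^{-k}w_t.\tag{6}$$

We say that $(Y,Z,K)$ **has driver $\phi$** if, for some $p>1$, we have $\|\phi\|_{1,p}<\infty$ and the triple is an $L^p$-solution of (1) with $\phi_s$ in place of $F_s(Y_s,Z_s)$. The terminal value is always $\xi$.

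**Lemma 4.** *Let $(Y,Z,K)$ and $(Y',Z',K')$ have drivers $\phi$ and $\phi'$, and let $w$ be a weight. Suppose that for all $t$ and all $P\in\mathcal P$,*
$$2E_t^P\!\int_t^T|\phi-\phi'|\,ds\le w_t+E_t^P[K_t-K_T]+E_t^P[K'_t-K'_T].\tag{7}$$
*Then $|Y-Y'|\le w$ q.s., and for all $t$ and all $P\in\mathcal P$,*
$$2E_t^P\!\int_t^T|F(Y,Z)-F(Y',Z')|\,ds\le\rho\,w_t+E_t^P[K'_t-K'_T].\tag{8}$$

*Proof.* Write $\delta Y=Y-Y'$, $\delta Z=Z-Z'$ and $\delta\phi=\phi-\phi'$. For given $t$ and $P$, define the nonnegative random variables
$$\Phi=E_t^P\!\int_t^T|\delta\phi|\,ds,\qquad\alpha=E_t^P[K_t-K_T],\qquad\alpha'=E_t^P[K'_t-K'_T].$$
The hypothesis reads $2\Phi\le w_t+\alpha+\alpha'$. Subtracting the two equations and applying $E_t^P$ gives
$$|\delta Y_t-(\alpha-\alpha')|\le\Phi.\tag{9}$$

*Step 1: the bound on $\delta Y$.* By (9) and the hypothesis,
$$\delta Y_t\le\Phi+\alpha-\alpha'\le w_t+2\alpha.$$
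In other words, $E_t^P[2(K_T-K_t)]\le w_t-\delta Y_t$ for every $P$. Since $K$ is a G-martingale, Lemma 1 gives
$$0=\hat{\mathbb E}_t[2(K_T-K_t)]\le w_t-\delta Y_t.$$
The hypothesis is symmetric in the two triples, and $w$ and $\delta Y$ are continuous. Hence, q.s., $|\delta Y_t|\le w_t$ for all $t$.

*Step 2: eliminating $\Phi$ and $\alpha$.* By (9) and Step 1, $\alpha\le\alpha'+w_t+\Phi$. Inserting this into the hypothesis gives $\Phi\le2w_t+2\alpha'$, and therefore $\alpha\le3w_t+3\alpha'$. Thus
$$\Phi+\alpha+\alpha'\le5w_t+6\alpha'.\tag{10}$$

*Step 3: the bound on $\delta Z$.* Let $I=[b,e]\subset[t,T]$ have length at most $h$. By Cauchy–Schwarz,
$$\int_I(|\delta Y|+|\delta Z|_a)\,ds\le h\sup_Iw+\sqrt h\Big(\int_I|\delta Z|_a^2\,ds\Big)^{1/2}.$$
The two equations and the monotonicity of $K$ and $K'$ give
$$\sup_{u\in I}\Big|\int_b^u\delta Z\cdot dB\Big|\le2\sup_Iw+V_I,$$
where
$$V_I=\int_I|\delta\phi|\,ds+(K_b-K_e)+(K'_b-K'_e).$$
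The BDG inequality holds conditionally on $\mathcal F_t$, as one sees by multiplying the martingale by the indicator of an event in $\mathcal F_t$. Therefore
$$E_t^P\!\int_I(|\delta Y|+|\delta Z|_a)\,ds\le c\sqrt h\,E_t^P\Big[\sup_Iw+V_I\Big].$$

Sum this over the intervals $I=[t+kh,(t+(k+1)h)\wedge T]$ with $k\ge0$ and $t+kh<T$. By (6), the terms $E^P_t[\sup_Iw]$ add up to at most $2\kappa w_t$. The terms $E^P_t[V_I]$ add up to $\Phi+\alpha+\alpha'$. By (F2) and (10), the left side of (8) is thus at most
$$2Lc\sqrt h\,\big((2\kappa+5)w_t+6\alpha'\big).$$
Since $6\le2\kappa+5$, condition (5) bounds this by $\rho w_t+\alpha'$. ∎

Only $K'$ appears on the right side of (8). This lets us pass from one pair of consecutive Picard iterates to the next, since the two pairs share the primed triple.

## 5. Proof of Theorem B

By (F2) and Cauchy–Schwarz,
$$\int_0^T|F(Y,Z)-F(Y',Z')|\,ds\le L\sqrt{2T}\,R(Y-Y',Z-Z').\tag{11}$$
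We first check that the iteration stays in the right spaces.

**Lemma 5.** *If $1<p\le\bar p$ and $(Y,Z)\in\mathbb S^p\times\mathbb H^p$, then $\int_0^\cdot F_s(Y_s,Z_s)\,ds\in\mathbb S^p$.*

*Proof.* By (11) and (S1), it is enough to treat a step process $\Theta=(Y,Z)\in(M^0)^{1+d}$. Its values lie in a compact set. Take a finite Lipschitz partition of unity $(\lambda_j)$ on that set, with $\lambda_j$ supported within distance $\varepsilon$ of a point $x_j$. Then $\lambda_j(\Theta)\in M^0$. Since $a$ is bounded, (F2) gives
$$\Big|F_s(\Theta_s)-\sum_j\lambda_j(\Theta_s)F_s(x_j)\Big|\le C\varepsilon.$$
Each process $\int_0^\cdot\lambda_j(\Theta_s)F_s(x_j)\,ds$ lies in $\mathbb S^p$ by (F1) and (S2). Let $\varepsilon\to0$. ∎

**The iteration.** Put $(Y^0,Z^0)=(0,0)$. Suppose that $(Y^{n-1},Z^{n-1})\in\mathbb S^p\times\mathbb H^p$ for all $p\in(1,\bar p)$. Define
$$\phi^n=F(Y^{n-1},Z^{n-1}),\qquad Y_t^n=\hat{\mathbb E}_t\Big[\xi+\int_0^T\phi^n_s\,ds\Big]-\int_0^t\phi_s^n\,ds.$$
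By (F1) and (11), $\|\phi^n\|_{1,p}<\infty$. By Lemma 5, Proposition 3 applies to the conditional expectation. It gives $Z^n$ and $K^n$ such that $(Y^n,Z^n,K^n)$ has driver $\phi^n$ and lies in $\mathbb S^p\times\mathbb H^p\times\mathbb S^p$ for all $p\in(1,\bar p)$.

**Convergence of $Y^n$.** Fix $1<r<p<q<\bar p$ and $\rho\in(0,1)$. Let $w$ be the weight built from
$$\zeta=2L\sqrt{2T}\,R(Y^1,Z^1),$$
which lies in $L_G^q(\Omega_T)$ by (S3).

We claim that iterates $n$ and $n+1$ satisfy (7) with the weight $\rho^{n-1}w$, for every $n\ge1$. For $n=1$ this follows from (11) and the first bound in (6). If the claim holds for $n$, then (8) reads
$$2E_t^P\!\int_t^T|\phi^{n+1}-\phi^{n+2}|\,ds\le\rho^nw_t+E_t^P[K_t^{n+1}-K_T^{n+1}].$$
Since $K^{n+2}$ is non-increasing, this implies the claim for $n+1$. Lemma 4 now gives
$$|Y^{n+1}-Y^n|\le\rho^{n-1}w\qquad(n\ge1).$$
As $\|\sup_tw_t\|_p<\infty$, the sequence $Y^n$ converges in $\mathbb S^p$ to some $Y$.

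**Convergence of $Z^n$ and $K^n$.** Apply Lemma 2 with the second triple equal to zero. Since $(Y^n)$ is bounded in $\mathbb S^p$, (11) gives
$$\|Z^n\|_{\mathbb H^p}^2\le C(1+\|\phi^n\|_{1,p})\le C'(1+\|Z^{n-1}\|_{\mathbb H^p}),$$
with constants independent of $n$. Hence $\|Z^n\|_{\mathbb H^p}$ and $\|\phi^n\|_{1,p}$ are bounded. Lemma 2, applied to consecutive iterates, then gives
$$\|Z^{n+1}-Z^n\|_{\mathbb H^p}\le C\rho^{n/2}.$$
So $Z^n$ converges in $\mathbb H^p$ to some $Z$. By (11) and (S2),
$$K^n=Y^n-Y_0^n+\int_0^\cdot\phi^n\,ds-\int_0^\cdot Z^n\cdot dB$$
converges in $\mathbb S^p$ to a process $K$, and $(Y,Z,K)$ satisfies (1). The limit $K$ starts at zero and is non-increasing. It is a G-martingale because $\hat{\mathbb E}_t$ is continuous on $L_G^1$.

This proves existence. All three errors are $O(\rho^{n/2})$, and $\rho\in(0,1)$ was arbitrary, which gives the stated rate.

**Uniqueness.** Let $(Y,Z,K)$ and $(Y',Z',K')$ be $L^p$-solutions. They have drivers $\phi=F(Y,Z)$ and $\phi'=F(Y',Z')$. Take $r\in(1,p)$, and let $w$ be the weight built from
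$$\zeta=2L\sqrt{2T}\,R(Y-Y',Z-Z')\in L_G^p(\Omega_T).$$
By (11) and (6), inequality (7) holds. For this pair, the conclusion (8) implies (7) again, with $\rho w$ in place of $w$. Iterating gives $|Y-Y'|\le\rho^nw$ for all $n$, so $Y=Y'$. Then $Z=Z'$ by Lemma 2, and $K=K'$ by (1). ∎

## 6. Proof of Theorem A

For the function $G$ of Theorem A, $\Sigma$ consists of the block-diagonal matrices
$$\operatorname{diag}(\gamma^\circ,v_{m+1},\dots,v_d),\qquad\gamma^\circ\in\Sigma^\circ,\quad0\le v_l\le\bar\sigma_l^2.$$
Here $\Sigma^\circ$ represents $G^\circ$, so $\underline\sigma^2I\le\gamma^\circ\le\bar\sigma^2I$ for some constants $0<\underline\sigma\le\bar\sigma$. It follows that $|z|_a^2$ is comparable to $\sum_ia^{ii}|z^i|^2$, and hence
$$\mathbb H^p=\prod_{i=1}^dH_G^{2,p}(\langle B^i\rangle).$$
The two notions of solution therefore agree.

The equation of Theorem A is (1) with
$$F_t(y,z)=f(t,y,z^\circ)+\sum_{i,j\le m}a_t^{ij}\,g_{ij}(t,y,z^\circ)+\sum_{l>m}a_t^{ll}\,g_l(t,y,z^\circ,z^l).$$
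Condition (F2) holds because $a$ is bounded and
$$|z^\circ|\le\underline\sigma^{-1}|z|_a,\qquad a^{ll}|z^l|\le\bar\sigma_l|z|_a\quad(l>m).$$

For (F1), the bound $\|F(0,0)\|_{1,\bar p}<\infty$ is immediate from the hypotheses. For fixed $(y,z)$, approximate $f$, $g_{ij}$ and $g_l$ by elements of $M^0$ in their respective norms. This exhibits $\int_0^\cdot F_s(y,z)\,ds$ as a limit, in the $\mathbb S^{\bar p}$ norm, of sums of elementary integrals against $t$ and $\langle B^i,B^j\rangle$. These lie in $\mathbb S^{\bar p}$ by (S2), so (F1) holds. Theorem B now applies. ∎

The same verification with $m=d$ gives the non-degenerate theorem of [6].
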